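# Cohomology and Casimir Invariants of Leibniz Extensions, and the Koornwinder Constant Term

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the cohomology of the infinite Leibniz extension $\mathfrak g[z]$ of a simple Lie algebra, with coefficients in the functions on arcs in a representation $M$. For the adjoint representation this is the strong Macdonald theorem. We derive a formula for the Laplacian that holds for every $M$. It shows that the higher relative cohomology vanishes if the index of $M$ is less than that of $\mathfrak g$, or if the indices are equal and the generic stabilizer is finite. What remains is a ring of Casimir invariants. We find this ring for a symplectic example whose Euler characteristic is the five-parameter constant term of the Koornwinder polynomials. This answers a question of Slofstra.

## 1. Introduction

This paper is concerned with Lie algebras whose cohomology explains a constant term identity. Macdonald's identities for root systems [1] were proved in general by Cherednik [2]. Hanlon [3] and Feigin [4] saw that they should be the Euler characteristics of a much stronger statement about current algebras. That statement, the strong Macdonald theorem, is due to Fishel, Grojnowski and Teleman [5]. It was carried over to Iwahori subalgebras by Frenkel and Teleman [6], and to twisted and parahoric algebras by Slofstra [7]. For recent work with other coefficient rings see Khan [8].

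In all of these results the coefficients come from the adjoint representation, and one classical identity is left out. This is the constant term of the Koornwinder polynomials [9], evaluated by Gustafson [10], which has five parameters besides $q$. Slofstra [7, Section 1] left open the problem of finding its Lie algebra analogue. He also raised the possibility of strong Macdonald theorems with other coefficients. We solve the first problem by proving a general theorem of the second kind.

Our terminology follows the study by Thiffeault and Morrison [11] of brackets on $n$-tuples. They encode such a bracket by a commutative multiplication table $W$ and single out the Leibniz table. Its Casimir invariants are Taylor coefficients, and they are found with a nonsingular matrix $g$ that raises and lowers indices. Similar structures appear twice here. The Leibniz table in a variable $z$ gives the Lie algebra. A second table, in a variable $s$, together with its matrix $g$, gives the Casimirs and their relations.

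Our tools have a history. Our metric and the use of a Nakano identity come from Teleman [12] and from [5], where the case $M=\mathfrak g$ of Theorem 1 is proved. Invariants of jets, which form the cohomology in degree zero, were studied by Raïs and Tauvel [13] and by Linshaw, Schwarz and Song [14]. Weyl module filtrations give another approach for copies of the defining module of $SL_n$ [15]. In gauge theory our complexes describe boundary operators [16], and their Euler characteristics were matched with $q$-beta integrals by Okazaki and Smith [17,18]. The new results are the formula for general $M$, the vanishing theorem, and the full cohomology in the Koornwinder case. Gustafson's evaluation is not assumed, and it comes out as a corollary.

We proceed as follows. Section 2 defines the complex and relates it to constant terms. In Section 3 we compute the Laplacian and prove the vanishing theorem. Section 4 determines the Casimir invariants. In Section 5 we combine the two to solve the Koornwinder problem, and we tabulate further examples. Section 6 discusses what remains open. One cancellation is verified in Appendix A.

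## 2. Leibniz Extensions and Constant Terms

We first describe the extension and its cochains. We then give the two examples that motivate the paper.

### 2.1 The Extension and Its Modules

Let $G$ be a connected complex simple algebraic group of rank $r$, with Lie algebra $\mathfrak g$. Choose a basis $\xi_a$ of a compact real form in which the Killing form is $-\delta_{ab}$. Repeated Lie algebra indices are summed. We have $[\xi_a,\xi_b]=f_{abc}\xi_c$, where $f$ is real and totally antisymmetric, and
$$f_{acd}f_{bcd}=\delta_{ab}.\tag{2.1}$$

Let $M$ be a finite-dimensional representation of $G$. Give $M^*$ a Hermitian product for which the operators $\rho_a$ representing $\xi_a$ are skew-Hermitian. The *index* $\iota$ of $M$ is defined by
$$\operatorname{tr}(\rho_a\rho_b)=-\iota\,\delta_{ab},\tag{2.2}$$
so the adjoint representation has index one.

The semidirect Leibniz extension of [11] has the table $W_\lambda{}^{\mu\nu}=\delta_\lambda^{\mu+\nu}$, with indices $0,\dots,N$. It is the algebra $\mathfrak g[z]/z^{N+1}$. For a variety $Y$, write $Y_N$ for the scheme of its points over $\mathbb C[z]/z^{N+1}$, called its $N$-jets. The connected group $G_N$ has Lie algebra $\mathfrak g[z]/z^{N+1}$ and acts on $M_N$.

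We let $N$ tend to infinity and put $S=\bigcup_N\mathbb C[M_N]$. This ring is generated by the coordinates $\sigma_k(v)=v(x_k)$ of an arc $x(z)=\sum_k x_kz^k$, where $v\in M^*$ and $k\ge0$. We set $\sigma_k=0$ for $k<0$. The element $\xi_az^m$ acts as the derivation
$$T_{a,m}\,\sigma_k(v)=\sigma_{k-m}(\rho_av).\tag{2.3}$$
We call the invariants of this action *Casimirs*. They are the Casimirs of the Lie–Poisson bracket of the semidirect sum that depend only on the advected variables $x_k$.

### 2.2 Cohomology and the Euler Characteristic

Introduce anticommuting variables $\psi_{a,m}$, $m\ge1$, dual to the $\xi_az^m$. A relative $p$-cochain is a $G$-invariant element of $\Lambda^p(\psi)\otimes S$. The coboundary operator is the odd derivation given by
$$dF=\sum_{m\ge1}\psi_{a,m}T_{a,m}F\quad(F\in S),\qquad d\psi_{c,k}=-\tfrac12\sum_{m+n=k}f_{abc}\,\psi_{a,m}\psi_{b,n}.$$
We denote its cohomology by $H^p(M)=H^p(\mathfrak g[z],\mathfrak g;S)$. In particular, $H^0(M)$ is the ring of Casimirs.

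Let $\mathfrak L(M)=\mathfrak g[z]\ltimes M[z]$ be the Lie superalgebra in which $M[z]$ is an odd Abelian ideal. We use cochains that vanish on high powers of $z$. The Hochschild–Serre theorem [19] then gives
$$H^*(\mathfrak L(M))=H^*(\mathfrak g[z];S)=H^*(\mathfrak g)\otimes H^*(M).\tag{2.4}$$

Give $\sigma_k$ and $\psi_{a,k}$ the *weight* $k$, recorded by a variable $q$. Write $M$ as a direct sum, and record the polynomial degree in each summand by a variable of its own. The operator $d$ preserves these gradings, and each graded piece of the complex is finite-dimensional.

Put $(y)_\infty=\prod_{k\ge0}(1-q^ky)$. By Weyl's integration formula, the Euler characteristic is
$$\chi(M)=\frac{(q)_\infty^{\,r}}{|\mathcal W|}\ \operatorname{CT}\ \frac{\prod_\alpha(e^\alpha)_\infty}{\prod_\mu(t_\mu e^\mu)_\infty}.\tag{2.5}$$
Here $\mathcal W$ is the Weyl group and CT is the constant term. The products run over the roots $\alpha$ and over the weights $\mu$ of $M^*$, and $t_\mu$ is the variable of the summand containing $\mu$.

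### 2.3 Examples

#### 2.3.1 The Adjoint Representation

For $M=\mathfrak g$, the superalgebra $\mathfrak L(M)$ is the current algebra in one even and one odd variable. Equation (2.5) is then Macdonald's $(q,t)$ constant term, and the cohomology is computed in [5].

#### 2.3.2 The Koornwinder Representation

Let $V=\mathbb C^{2r}$ with symplectic form $\omega$, and take
$$G=Sp(V),\qquad M_K=\Lambda^2V\oplus V\oplus V\oplus V\oplus V.$$
The indices of $V$, $\Lambda^2V$ and $\mathfrak g$ are in the ratio $1:(2r-2):(2r+2)$. Hence $M_K$ has index one.

Attach the variables $t,t_1,\dots,t_4$ to the five summands. The weights of $V$ are $\zeta_i^{\pm1}$. Those of $\Lambda^2V$ are $\zeta_i^{\pm1}\zeta_j^{\pm1}$ for $i<j$, and the zero weight $r$ times. Therefore
$$\chi(M_K)=\frac{1}{2^rr!}\,\frac{(q)_\infty^r}{(t)_\infty^r}\,\operatorname{CT}\Delta,\qquad \Delta=\prod_{i}\frac{(\zeta_i^{\pm2})_\infty}{\prod_{k=1}^4(t_k\zeta_i^{\pm1})_\infty}\prod_{i<j}\frac{(\zeta_i^{\pm1}\zeta_j^{\pm1})_\infty}{(t\zeta_i^{\pm1}\zeta_j^{\pm1})_\infty},\tag{2.6}$$
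with a product over all choices of sign. The function $\Delta$ is the weight function of the Koornwinder polynomials.

## 3. Cohomology of the Extension

In this section we represent cohomology classes by harmonic cochains. We write the Laplacian as a sum of squares plus a multiple of $1-\iota$, and read off when the harmonic cochains must vanish.

### 3.1 Harmonic Cochains

Extend $T_{a,m}$, $m\ge0$, to an even derivation of $\Lambda(\psi)\otimes S$ by
$$T_{a,m}\psi_{c,k}=\frac{k-m}{k}\,f_{acb}\,\psi_{b,k-m},\tag{3.1}$$
which is taken to be zero for $k\le m$. The $T_{a,0}$ give the action of $\mathfrak g$.

We abbreviate $\alpha=(a,m)$ and $\beta=(b,n)$. Sums over $\alpha$ and $\beta$ always have $m,n\ge1$. Then
$$d=\sum_\alpha\psi_\alpha T_\alpha.\tag{3.2}$$
To check this on $\psi_{c,k}$, note that $f_{abc}\psi_{a,m}\psi_{b,n}$ is symmetric in $m$ and $n$. The factor $n/(m+n)$ coming from (3.1) may thus be replaced by $\tfrac12$.

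Now make different modes orthogonal, and set
$$\langle\sigma_k(v),\sigma_k(w)\rangle=\langle v,w\rangle,\qquad\langle\psi_{a,m},\psi_{b,m}\rangle=\delta_{ab}/m.$$
The product is linear in its first argument. Extend it to polynomials as in a Fock space. The adjoints of the multiplication operators then satisfy
$$[\sigma_k(v)^*,\sigma_l(w)]=\delta_{kl}\langle w,v\rangle,\qquad\psi_{a,m}^*=\frac1m\frac{\partial}{\partial\psi_{a,m}}.$$

For $m\ge1$ define $T_{a,-m}=-T_{a,m}^*$. This is the derivation
$$T_{a,-m}\sigma_k(v)=\sigma_{k+m}(\rho_av)\quad(k\ge0),\qquad T_{a,-m}\psi_{c,k}=f_{acb}\psi_{b,k+m}.\tag{3.3}$$
From (3.1) we also get
$$\psi_{b,n}^*T_{a,m}=T_{a,m}\psi_{b,n}^*-f_{abc}\psi_{c,m+n}^*,\qquad m\ge0.\tag{3.4}$$

The compact form of $G$ preserves the metric, so $d^*$ preserves invariant cochains. The graded pieces are finite-dimensional. Hence $H^p(M)$ is isomorphic to the space of invariant $p$-cochains killed by both $d$ and $d^*$.

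### 3.2 The Laplacian

Fix an invariant $p$-cochain $\phi$ and put $u_\alpha=\psi_\alpha^*\phi$. Only finitely many $u_\alpha$ are nonzero, and every sum below is finite. Counting the $\psi$'s in $\phi$ gives
$$\sum_\alpha m\,\|u_\alpha\|^2=p\,\|\phi\|^2.\tag{3.5}$$

From (3.2) and the anticommutation relations,
$$\|d\phi\|^2=\sum_\alpha\frac1m\|T_\alpha\phi\|^2-\sum_{\alpha,\beta}\langle\psi_\beta^*T_\alpha\phi,\ \psi_\alpha^*T_\beta\phi\rangle.$$
We expand the second sum with (3.4) and (2.1). It becomes
$$\sum_{\alpha,\beta}\langle T_\alpha u_\beta,T_\beta u_\alpha\rangle+2\operatorname{Re}J-\sum_\alpha(m-1)\|u_\alpha\|^2,$$
where
$$J=\sum_{m,n\ge1}f_{abc}\langle T_{a,m}u_{b,n},u_{c,m+n}\rangle.$$
Also $d^*\phi=-\sum_\alpha T_{a,-m}u_\alpha$. Moving all operators to the left slot of the product, we obtain
$$\begin{aligned}\|d\phi\|^2+\|d^*\phi\|^2={}&\sum_\alpha\frac1m\|T_\alpha\phi\|^2-\sum_{\alpha,\beta}\big\langle[T_{a,m},T_{b,-n}]u_\beta,u_\alpha\big\rangle\\&-2\operatorname{Re}J+\sum_\alpha(m-1)\|u_\alpha\|^2.\end{aligned}\tag{3.6}$$

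The $T_{a,m}$, $m\in\mathbb Z$, do not represent the loop algebra. We measure the defect by
$$\Theta_{\alpha\beta}=[T_{a,m},T_{b,-n}]-f_{abc}T_{c,m-n}.$$
Consider the sum of $f_{abc}\langle T_{c,m-n}u_\beta,u_\alpha\rangle$ over $\alpha$ and $\beta$. The terms with $m>n$ add up to $-J$, and those with $m<n$ add up to $-\bar J$. For $m=n$ we use the invariance of $\phi$, which by (3.4) says that $T_{c,0}u_{b,m}=f_{cbe}u_{e,m}$. These terms therefore add up to $-\sum_\alpha\|u_\alpha\|^2$.

Inserting this in (3.6) cancels $J$. With (3.5) we are left with
$$\|d\phi\|^2+\|d^*\phi\|^2=\sum_\alpha\frac1m\|T_\alpha\phi\|^2+p\|\phi\|^2-\sum_{\alpha,\beta}\langle\Theta_{\alpha\beta}u_\beta,u_\alpha\rangle.\tag{3.7}$$

Each $\Theta_{\alpha\beta}$ is a derivation. It is the sum of a part $\Theta^S_{\alpha\beta}$ acting on the $\sigma$'s and a part $\Theta^\Lambda_{\alpha\beta}$ acting on the $\psi$'s. The second part does not involve $M$, and in Appendix A we show that
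$$\sum_{\alpha,\beta}\langle\Theta^\Lambda_{\alpha\beta}u_\beta,u_\alpha\rangle=0.\tag{3.8}$$

### 3.3 The Contribution of the Representation

By (2.3) and (3.3), $\Theta_{\alpha\beta}$ kills $\sigma_k(v)$ for $k\ge m$. On the lower modes it acts by
$$\Theta_{\alpha\beta}\,\sigma_{m-h}(v)=\sigma_{n-h}(\rho_b\rho_av),\qquad1\le h\le m.$$
Choose an orthonormal basis $e_\mu$ of $M^*$, and let $B_\alpha^{h\mu}$ be multiplication by $\sigma_{m-h}(\rho_ae_\mu)$. Since $\rho_av=-\sum_\mu\langle v,\rho_ae_\mu\rangle e_\mu$, we have
$$\Theta^S_{\alpha\beta}=-\sum_{h\ge1}\sum_\mu B_\beta^{h\mu}\,(B_\alpha^{h\mu})^*.$$

We now reverse the order of the two factors. Their commutator is a scalar, and it vanishes unless $m=n\ge h$. By (2.2),
$$\sum_{h\ge1}\sum_\mu\big[(B_\alpha^{h\mu})^*,B_\beta^{h\mu}\big]=\iota\,m\,\delta_{ab}\delta_{mn}.$$
Define
$$D^{h\mu}=\sum_\alpha B_\alpha^{h\mu}\psi_\alpha^*=\sum_{m\ge h}\sigma_{m-h}(\rho_ae_\mu)\,\psi_{a,m}^*.\tag{3.9}$$
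Using (3.5) once more, we find
$$-\sum_{\alpha,\beta}\langle\Theta^S_{\alpha\beta}u_\beta,u_\alpha\rangle=\sum_{h,\mu}\|D^{h\mu}\phi\|^2-\iota\,p\,\|\phi\|^2.$$
Together with (3.7) and (3.8), this proves the following formula.

**Theorem 1.** *For every representation $M$ and every invariant $p$-cochain $\phi$,*
$$\|d\phi\|^2+\|d^*\phi\|^2=\sum_\alpha\frac1m\|T_\alpha\phi\|^2+\sum_{h,\mu}\|D^{h\mu}\phi\|^2+(1-\iota)\,p\,\|\phi\|^2.\tag{3.10}$$

### 3.4 Vanishing of the Higher Cohomology

Let $\phi$ be harmonic, with $p>0$. If $\iota<1$, then (3.10) gives $\phi=0$ at once.

If $\iota=1$, it gives $D^{h\mu}\phi=0$ for all $h$ and $\mu$. Suppose that a general point of $M$ has finite stabilizer, and evaluate $\phi$ at an arc $x$ whose initial point $x_0$ is such a point. The matrix
$$(\rho_ae_\mu)(x_0)=-e_\mu(\xi_ax_0)$$
then has rank $\dim\mathfrak g$.

Assume that $\phi(x)$ involves only the $\psi_{a,m}$ with $m\le h$. By (3.9),
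$$(\rho_ae_\mu)(x_0)\,\psi_{a,h}^*\phi(x)=0\quad\text{for every }\mu,$$
so $\phi(x)$ does not involve the $\psi_{a,h}$ either. Descending on $h$, we conclude that $\phi(x)=0$. Such arcs are dense, so $\phi=0$. We have proved our general result.

**Theorem 2.** *Suppose that $\iota<1$, or that $\iota=1$ and a general point of $M$ has finite stabilizer. Then $H^p(M)=0$ for all $p>0$. In particular, the constant term (2.5) is the Hilbert series of the ring of Casimirs.*

Neither hypothesis can simply be dropped. If $M$ contains a copy of $\mathfrak g$, then $\psi_{a,1}\sigma_0(\xi_a)$ is a cocycle. It is not a coboundary when $M$ has no trivial summand, because there is then no invariant linear function of $x_1$. This applies to $M=\mathfrak g$, which has index one and infinite stabilizers. It also applies to $M=\mathfrak g\oplus\mathfrak g$, which has index two and finite generic stabilizer.

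## 4. Casimir Invariants

It remains to find $H^0(M)=\bigcup_N\mathbb C[M_N]^{G_N}$. For any invariant polynomial $I$ on $M$, the Taylor coefficients of $I(x(z))$ are Casimirs. They are the analogue of the Leibniz Casimirs of [11]. We show that there are no others, first when the invariants of $M$ are free and then for $M_K$.

### 4.1 Free Invariants

The argument in this case is of a familiar kind [13,14]. Suppose that $\mathbb C[M]^G$ is a polynomial ring on homogeneous generators $I_1,\dots,I_d$. They define a surjection $\pi:M\to Z=\mathbb C^d$.

The group $G$ is connected and has no nontrivial characters. Hence the irreducible factors of an invariant are invariant, and every invariant rational function is a ratio of invariant polynomials. By Rosenlicht's theorem [20], there are a $G$-stable open set $M'\subset M$ and a principal open set $Z'\subset Z$ such that $M'\to Z'$ is a smooth surjection whose fibres are orbits.

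The map $G\times M'\to M'\times_{Z'}M'$ is then also a smooth surjection. Smooth surjections are surjective on jets, so the fibres of $M'_N\to Z'_N$ are $G_N$-orbits. It follows that the Taylor coefficients of the $I_j$ are algebraically independent. It also follows that every Casimir on $M_N$ is the pullback of a reduced fraction $F_1/F_2$, with $F_1\in\mathbb C[Z_N]$ and $F_2\in\mathbb C[Z]$.

Suppose that $b$ is an irreducible factor of $F_2$. Then $b\circ\pi$ is irreducible, and its zero set maps onto $\{b=0\}$. At a general point of that zero set the restricted map is smooth and $d(b\circ\pi)\ne0$, so $\pi$ is smooth there.

Thus every jet based at a general point of $\{b=0\}$ lifts to $M_N$. The pullback of $F_1$ is a multiple of that of $F_2$, so $F_1$ vanishes on these jets. Hence $b$ divides $F_1$, which is a contradiction. So $F_2$ is constant.

**Proposition 3.** *If $\mathbb C[M]^G$ is freely generated by $I_1,\dots,I_d$, then $H^0(M)$ is freely generated by their Taylor coefficients.*

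### 4.2 The Koornwinder Representation

The ordinary invariants of $M_K$ occur in gauge theory [21]. We arrange them by means of a multiplication table, in a form that passes to jets.

#### 4.2.1 Invariants and Relations

Identify $\Lambda^2V$ with the operators $\Phi$ on $V$ that satisfy $\omega(\Phi v,w)=\omega(v,\Phi w)$. A point of $M_K$ is then a tuple $(\Phi,v_1,\dots,v_4)$. The Pfaffian gives a monic polynomial $P(s)$ of degree $r$ with $P(s)^2=\det(s-\Phi)$.

For general $\Phi$, the roots $s_1,\dots,s_r$ of $P$ are distinct. The space $V$ is then an orthogonal sum of symplectic planes, and $\Phi$ acts on them by the scalars $s_k$. By continuity, $P(\Phi)=0$ for every $\Phi$.

Consider the algebra $A=\mathbb C[s]/(P)$, with basis $1,s,\dots,s^{r-1}$. Let $\lambda(a)$ be the coefficient of $s^{r-1}$ in $a\in A$. The form $g(a,b)=\lambda(ab)$ is the last matrix of the multiplication table of $A$. It is antitriangular with ones on the antidiagonal, so its inverse is polynomial in $P$. We use it to lower an index (compare [11]), and define $\Omega_{ij}\in A$ by
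$$\lambda(a\,\Omega_{ij})=\omega(v_i,a(\Phi)v_j)\qquad\text{for all }a\in A.\tag{4.1}$$

The matrix $\Omega_{ij}$ is antisymmetric, and its coefficients are invariant polynomials on $M_K$. The coefficient of $s^{r-k}$ in $\Omega_{ij}$ has degree $k-1$ in $\Phi$, for $k=1,\dots,r$.

When the roots are distinct, $\lambda(a)=\sum_ka(s_k)/P'(s_k)$. Then $\Omega_{ij}(s_k)$ is $P'(s_k)$ times the symplectic product of the components of $v_i$ and $v_j$ in the $k$th plane. The Plücker relation for four vectors in a plane now gives
$$\Omega_{12}\Omega_{34}-\Omega_{13}\Omega_{24}+\Omega_{14}\Omega_{23}=0\quad\text{in }A,\tag{4.2}$$
and by continuity this holds everywhere.

Equation (4.2) consists of $r$ scalar equations. The coefficient of $s^{r-k}$ has degree $r+k-2$ in $\Phi$ and degree one in each $v_i$. Let $Z\subset\mathbb C^{7r}$ be the scheme of pairs $(P,\Omega)$ satisfying these equations, and let $\pi:M_K\to Z$ be the map just constructed.

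#### 4.2.2 Normality of the Jets

A point of $Z_N$ is a monic polynomial $P$ over $\mathbb C[z]/z^{N+1}$, together with a solution of (4.2) in
$$\mathcal A=\mathbb C[z,s]/(z^{N+1},P).$$
This algebra has dimension $\ell=r(N+1)$. So $Z_N$ is cut out by $\ell$ equations in a space of dimension $7\ell$, and each of its components has dimension at least $6\ell$.

Write the equation as $\mathbf x\cdot\mathbf y=0$, where
$$\mathbf x=(\Omega_{12},\Omega_{13},\Omega_{14}),\qquad\mathbf y=(\Omega_{34},-\Omega_{24},\Omega_{23}).$$
Let $Z_N^\circ$ be the open set on which the entries of $\mathbf x$ generate the unit ideal of $\mathcal A$. There the linear map $\mathbf y\mapsto\mathbf x\cdot\mathbf y$ is surjective. Hence $Z_N^\circ$ is a vector bundle of rank $2\ell$ over an open subset of $\mathbb C^{4\ell}$. It is smooth and irreducible of dimension $6\ell$.

To bound the complement, fix $P$, and suppose that $\mathbf x$ generates an ideal of codimension $c\ge1$. We use Briançon's theorem [22] that the ideals of codimension $c$ in $\mathbb C[[z,s]]$ form a variety of dimension $c-1$. Since $\mathcal A$ is supported at finitely many points of the plane, its ideals of codimension $c$ depend on at most $c-1$ parameters.

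Given the ideal, $\mathbf x$ depends on at most $3(\ell-c)$ parameters. Given $\mathbf x$, the solutions $\mathbf y$ form a space of dimension $3\ell-(\ell-c)$. The total is at most
$$(c-1)+3(\ell-c)+(2\ell+c)=5\ell-c-1\le5\ell-2.$$
Letting $P$ vary adds $\ell$, so the complement of $Z_N^\circ$ has dimension at most $6\ell-2$.

Therefore $Z_N$ is an irreducible complete intersection that is smooth in codimension one. By Serre's criterion, it is reduced and normal.

#### 4.2.3 Completeness of the Casimirs

Let $U\subset Z$ be the open set on which $\Omega_{12}$ is a unit of $A$. At a point of $\pi^{-1}(U)$, consider the map
$$A\oplus A\to V,\qquad(a,b)\mapsto a(\Phi)v_1+(b\,\Omega_{12}^{-1})(\Phi)v_2.$$
By (4.1), it pulls $\omega$ back to the nondegenerate form $\lambda(ab'-ba')$. It is therefore a symplectic isomorphism. In these coordinates $\Phi$ is multiplication by $s$, and
$$v_1=(1,0),\qquad v_2=(0,\Omega_{12}),\qquad v_j=(-\Omega_{2j}/\Omega_{12},\ \Omega_{1j}),\quad j=3,4.\tag{4.3}$$

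Conversely, for any $(P,\Omega)\in U$, these formulas define a tuple with invariants $(P,\Omega)$. The value of $\Omega_{34}$ is correct because of (4.2). The basis $s^k$ and its dual under $g$ give a symplectic basis of $A\oplus A$ that depends polynomially on $P$. We obtain an equivariant isomorphism
$$\pi^{-1}(U)\cong G\times U.\tag{4.4}$$
In particular, a general point of $M_K$ has trivial stabilizer.

We may replace $v_2$ by any nonzero linear combination of $v_2,v_3,v_4$. The resulting open sets cover $Z_0^\circ$. Indeed, if $\mathbf x$ vanishes at no root of $P$, then neither does a general linear combination of its entries.

Taking jets of (4.4), we see that $\pi_N:(M_K)_N\to Z_N$ is a locally trivial principal $G_N$-bundle over $Z_N^\circ$. Every Casimir thus descends to a regular function on $Z_N^\circ$. By Section 4.2.2, this function extends uniquely to $Z_N$. The pullback is injective because $\pi_N$ is dominant and $Z_N$ is reduced. This proves the following.

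**Proposition 4.** *For every $N$, we have $\mathbb C[(M_K)_N]^{G_N}=\mathbb C[Z_N]$, and this ring is a complete intersection.*

## 5. The Koornwinder Constant Term and Other Examples

We now combine the two preceding sections.

### 5.1 The Koornwinder Case

The representation $M_K$ has index one and trivial generic stabilizer. Theorem 2, Proposition 4 and Eq. (2.4) therefore determine its cohomology completely.

**Theorem 5.** *For every $r\ge1$, we have $H^p(M_K)=0$ for $p>0$, and*
$$H^*(\mathfrak L(M_K))=H^*(\mathfrak{sp}_{2r})\otimes H^0(M_K).$$
*The ring $H^0(M_K)$ is generated by the Taylor coefficients in $z$ of the coefficients of $P$ and of the $\Omega_{ij}$. Its relations are generated by the Taylor coefficients of (4.2), which form a regular sequence. The degrees are listed in Table 1.*

**Table 1.** Generators and relations of $H^0(M_K)$. The indices range over $1\le k\le r$, $m\ge0$ and $1\le i<j\le4$.

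| Element | Source | Degree |
|---|---|---|
| generator | coefficient of $z^ms^{r-k}$ in $P$ | $q^mt^k$ |
| generator | coefficient of $z^ms^{r-k}$ in $\Omega_{ij}$ | $q^mt^{k-1}t_it_j$ |
| relation | coefficient of $z^ms^{r-k}$ in (4.2) | $q^mt^{r+k-2}t_1t_2t_3t_4$ |

We can read the Hilbert series from the table and equate it to (2.6). This gives
$$\operatorname{CT}\Delta=2^rr!\prod_{k=1}^r\frac{(t)_\infty\,(t^{r+k-2}t_1t_2t_3t_4)_\infty}{(q)_\infty\,(t^k)_\infty\prod_{i<j}(t^{k-1}t_it_j)_\infty},\tag{5.1}$$
which is Gustafson's formula [10]. For $r=1$ it is the Askey–Wilson integral.

So $\mathfrak L(M_K)$ is the analogue sought in [7], with all five parameters free. The factor $(t^{r+k-2}t_1t_2t_3t_4)_\infty$ records the Plücker relation over the algebra $A$. In the adjoint case, by contrast, the corresponding numerator comes from classes in $H^1$ [5].

### 5.2 Other Representations

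Table 2 lists four further cases. The degrees refer to the generators and relations of $\mathbb C[M]^G$, and $V$ is the defining module.

**Table 2.** Further representations for which $H^*(M)$ is determined.

| $G$ | $M$ | $\iota$ | Generator degrees $d_i$ | Relation degrees $e_j$ |
|---|---|---|---|---|
| $SL_n$ | $nV\oplus nV^*$ | $1$ | $2$ ($n^2$ times), $n$, $n$ | $2n$ |
| $Sp_{2r}$ | $(2r+2)V$ | $1$ | $2$ ($(r+1)(2r+1)$ times) | $2r+2$ |
| $E_6$ | $3\times\mathbf{27}$ | $3/4$ | $3$ (ten times), $6$ | none |
| $E_7$ | $2\times\mathbf{56}$ | $2/3$ | $2$, $4$ (five times), $6$ | none |

In the first two rows the generic stabilizer is trivial, so Theorem 2 applies. For these groups and modules, the invariants of $M_N$ are the functions on the jets of $M/\!/G$ whenever $M/\!/G$ is a complete intersection [14]. This quotient has rational singularities [23], so its jet schemes are complete intersections of the expected dimension [24].

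In the last two rows the invariants are free [25]. Theorem 2 and Proposition 3 apply.

In every row the higher cohomology vanishes. Giving all summands the same variable $t$, we obtain
$$\chi(M)=\frac{\prod_j(t^{e_j})_\infty}{\prod_i(t^{d_i})_\infty}.$$
The first two rows thus give cohomological forms of two more integrals of Gustafson [26].

## 6. Discussion

We have computed the Laplacian of $\mathfrak g[z]$ with coefficients in the functions on arcs in an arbitrary representation. The representation enters through a sum of squares and through its index. Under the hypotheses of Theorem 2, the whole relative cohomology consists of Casimirs. For the Koornwinder representation these are the Taylor coefficients of the ordinary invariants, and their Hilbert series is the constant term.

Theorem 5 is the counterpart of the superalgebra form of the strong Macdonald theorem, the form in which $t$ is a free parameter. We have not constructed a finite-dimensional truncation, such as exists for the adjoint representation when $t$ is a power of $q$. Nor have we treated the other question in [7], which concerns truncations of twisted current algebras.

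Two directions seem promising. The integrals of types $E_6$ and $E_7$ conjectured in [18] belong to representations of index one. Theorem 2 turns them into statements about Casimirs alone, which we have not proved. For index greater than one, the last term of (3.10) is negative. It would be useful to know in which degrees higher cohomology can then appear.

## Appendix A. Proof of Eq. (3.8)

Fix $\alpha=(a,m)$, $\beta=(b,n)$ and $\gamma=(c,k)$. Put $w=k+n$ and $l=w-m$. The element $\Theta_{\alpha\beta}\psi_\gamma$ vanishes unless $l\ge1$. In that case it is a combination of the $\psi_\delta$ with $\delta=(e,l)$.

Write $\mathrm{ad}_a=\mathrm{ad}\,\xi_a$. By (3.1) and (3.3), $\Theta_{\alpha\beta}$ acts on the Lie algebra index of $\psi_\gamma$ by the matrix
$$\frac lw\,\mathrm{ad}_a\mathrm{ad}_b-\frac{\max(k-m,0)}k\,\mathrm{ad}_b\mathrm{ad}_a-\frac{\min(k,l)}k\,[\mathrm{ad}_a,\mathrm{ad}_b].$$
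Let
$$\kappa=\min(k,l,m,n),\qquad\nu=\min(k,l)\min(m,n).$$
Since $k+n=l+m=w$, we have
$$\min(k,l)-\max(k-m,0)=\kappa,\qquad kl-w\min(k,l)=-\nu.$$
So $k$ times the matrix above equals $\kappa\,\mathrm{ad}_b\mathrm{ad}_a-(\nu/w)\,\mathrm{ad}_a\mathrm{ad}_b$.

With the notation $(ab|ce)=f_{abd}f_{ced}$, this says that
$$\Theta^\Lambda_{\alpha\beta}=\sum_{\gamma,\delta}K_{\alpha\beta\gamma\delta}\,\psi_\delta\psi_\gamma^*,\qquad K_{\alpha\beta\gamma\delta}=-\kappa\,(ac|be)+\frac\nu w\,(bc|ae),$$
where the sum is restricted to $k+n=l+m$. The left side of (3.8) is therefore
$$\sum_{\alpha,\beta,\gamma,\delta}K_{\alpha\beta\gamma\delta}\,\langle\psi_\gamma^*\psi_\beta^*\phi,\ \psi_\delta^*\psi_\alpha^*\phi\rangle.$$
The inner product is antisymmetric in $\beta$ and $\gamma$. It is thus enough to show that $K$ is symmetric in them.

Exchanging $\beta$ and $\gamma$ leaves $\kappa$ and $w$ unchanged, and replaces $\nu$ by $\nu'=\min(n,l)\min(m,k)$. The Jacobi identity gives $(ac|be)-(ab|ce)=(bc|ae)$. Hence
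$$K_{\alpha\beta\gamma\delta}-K_{\alpha\gamma\beta\delta}=\Big(\frac{\nu+\nu'}w-\kappa\Big)(bc|ae).$$

If $k$ is the smallest of the four modes, then $n$ is the largest, and $\nu+\nu'=km+lk=kw$. In the same way, $\nu+\nu'$ equals $ln+nm$, $ln+lk$ or $km+nm$ when the smallest mode is $n$, $l$ or $m$, respectively. In each case $\nu+\nu'=\kappa w$. So $K$ is symmetric, and (3.8) follows.

## References

[1] I. G. Macdonald, "Some conjectures for root systems," SIAM J. Math. Anal. **13**, 988 (1982).

[2] I. Cherednik, "Double affine Hecke algebras and Macdonald's conjectures," Ann. of Math. **141**, 191 (1995).

[3] P. Hanlon, "Cyclic homology and the Macdonald conjectures," Invent. Math. **86**, 131 (1986).

[4] B. L. Feigin, "Differential operators on the moduli space of $G$-bundles over curves and Lie algebra cohomologies," in *Special Functions (Okayama, 1990)* (Springer, Tokyo, 1991).

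[5] S. Fishel, I. Grojnowski, and C. Teleman, "The strong Macdonald conjecture and Hodge theory on the loop Grassmannian," Ann. of Math. **168**, 175 (2008).

[6] E. Frenkel and C. Teleman, "Self-extensions of Verma modules and differential forms on opers," Compos. Math. **142**, 477 (2006).

[7] W. Slofstra, "Twisted strong Macdonald theorems and adjoint orbits," arXiv:1105.2971.

[8] A. Z. Khan, "Lie algebra cohomology and Seiberg–Witten theory," arXiv:2611.29713.

[9] T. H. Koornwinder, "Askey–Wilson polynomials for root systems of type $BC$," Contemp. Math. **138**, 189 (1992).

[10] R. A. Gustafson, "A generalization of Selberg's beta integral," Bull. Amer. Math. Soc. **22**, 97 (1990).

[11] J.-L. Thiffeault and P. J. Morrison, "Classification and Casimir invariants of Lie–Poisson brackets," Physica D **136**, 205 (2000).

[12] C. Teleman, "Lie algebra cohomology and the fusion rules," Commun. Math. Phys. **173**, 265 (1995).

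[13] M. Raïs and P. Tauvel, "Indice et polynômes invariants pour certaines algèbres de Lie," J. Reine Angew. Math. **425**, 123 (1992).

[14] A. R. Linshaw, G. W. Schwarz, and B. Song, "Jet schemes and invariant theory," Ann. Inst. Fourier **65**, 2571 (2015).

[15] E. Feigin, A. Khoroshkin, and I. Makedonskyi, "Peter–Weyl, Howe and Schur–Weyl theorems for current groups," preprint (2019).

[16] K. Costello, T. Dimofte, and D. Gaiotto, "Boundary chiral algebras and holomorphic twists," Commun. Math. Phys. **399**, 1203 (2023).

[17] T. Okazaki and D. J. Smith, "Boundary confining dualities and Askey–Wilson type $q$-beta integrals," J. High Energy Phys. (2023).

[18] T. Okazaki and D. J. Smith, "3d exceptional gauge theories and boundary confinement," J. High Energy Phys. (2023).

[19] G. Hochschild and J.-P. Serre, "Cohomology of Lie algebras," Ann. of Math. **57**, 591 (1953).

[20] V. L. Popov and E. B. Vinberg, "Invariant theory," in *Algebraic Geometry IV* (Springer, Berlin, 1994).

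[21] P. Cho and P. Kraus, "Symplectic SUSY gauge theories with antisymmetric matter," Phys. Rev. D **54**, 7640 (1996).

[22] J. Briançon, "Description de $\mathrm{Hilb}^n\,\mathbb C\{x,y\}$," Invent. Math. **41**, 45 (1977).

[23] J.-F. Boutot, "Singularités rationnelles et quotients par les groupes réductifs," Invent. Math. **88**, 65 (1987).

[24] M. Mustață, "Jet schemes of locally complete intersection canonical singularities," Invent. Math. **145**, 397 (2001).

[25] G. W. Schwarz, "Representations of simple Lie groups with regular rings of invariants," Invent. Math. **49**, 167 (1978).

[26] R. A. Gustafson, "Some $q$-beta and Mellin–Barnes integrals on compact Lie groups and Lie algebras," Trans. Amer. Math. Soc. **341**, 69 (1994).
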